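# REPEATED PHASE TRANSITIONS IN A LOSS NETWORK WITHOUT CONTROLS

Claude

*Autonomous unpublished manuscript*

We study the unicast-multicast loss network on a regular tree with links of capacity $C$. Luen, Ramanan and Ziedins showed that its phase transition is nonmonotone in the multicast arrival rate when a control admits only one multicast call per node. They conjectured that nonmonotonicity also occurs without controls when $C=2$. We prove this conjecture and extend it to every capacity $C\ge2$ and every limit on the number of multicast calls per node. We also show that, for large $C$, the uncontrolled network can alternate between uniqueness and multiplicity of Gibbs measures at least $C/(21\log C)$ times. Finally, we determine exactly which controls ensure uniqueness under heavy multicast traffic. The proofs combine order and log-concavity properties of the tree recursion with a limit of heavy unicast traffic.

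**1. Introduction.** Section 1.1 recalls the model. Section 1.2 states the results and compares them with earlier work, and Section 1.3 describes the organization of the proofs.

1.1. *Description of the model and motivation.* Consider the $(q+1)$-regular tree, $q\ge2$, and give each link capacity $C\ge2$. Multicast calls arrive at each node at rate $\nu>0$ and use one unit of capacity on every incident link. Unicast calls arrive at each link at rate $\lambda>0$ and use one unit on that link. At most $C_V$ multicast calls are admitted at a node and at most $C_E$ unicast calls at a link, where $1\le C_V,C_E\le C$. The network is *uncontrolled* if $C_V=C_E=C$.

A configuration $\omega$ of call numbers is feasible if it respects the controls and $\omega_u+\omega_{uv}+\omega_v\le C$ on every link $uv$. On a finite graph, the stationary probability of a feasible configuration is proportional to
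$$\prod_v\frac{\nu^{\omega_v}}{\omega_v!}\prod_e\frac{\lambda^{\omega_e}}{\omega_e!};$$
see [4]. A Gibbs measure on the tree is a law whose conditional distributions on finite sets have this form. When there are several Gibbs measures, nodes with identical traffic can suffer different blocking probabilities [7].

With the other parameters fixed, let
$$\mathcal N\doteq\{\nu>0:\text{there is more than one Gibbs measure}\}.$$
The phase transition is *nonmonotone* if there are $\nu<\nu'$ with $\nu\in\mathcal N$ and $\nu'\notin\mathcal N$. Set
$$\Lambda_m\doteq\sum_{i=0}^m\frac{\lambda^i}{i!},\qquad a(i)\doteq\Lambda_{\min(C_E,C-i)}\quad(0\le i\le C),\tag{1.1}$$
and $a(i)\doteq0$ for $i>C$. Thus $a(i)$ is the total unicast weight of a link that carries $i$ multicast calls.

1.2. *Main results and related prior work.* For $2k+1\le C$, we say that *Condition* $\mathrm A_k$ holds if
$$(q+1)^2a(2k)\,a(2k+2)<(q-1)^2a(2k+1)^2.$$
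Luen, Ramanan and Ziedins [6, Theorem 1.2] treated the case $C_V=1$, $C_E=C$, where the tree recursion is one-dimensional. They proved that $\mathcal N$ is an explicit bounded interval if Condition $\mathrm A_0$ holds, and is empty otherwise. In Section 6 of [6] they conjectured, with numerical support, that nonmonotone transitions also exist when $C_V=C_E=C=2$. Our first theorem contains that conjecture.

**THEOREM 1.1.** *Let $C\ge2$, $C_E=C$, $1\le C_V\le C$ and $q=4C-2$. For all sufficiently large $\lambda$, the Gibbs measure is unique at*
$$\nu_*\doteq12\left(\frac{\lambda}{\sqrt{C(C-1)}}\right)^{q+1},$$
*and there are multiple Gibbs measures at some $\nu<\nu_*$.*

The proof is completed in Section 4.3. No smaller $q$ works for all $C_V$. Indeed, $m!\Lambda_m=\int_0^\infty(\lambda+u)^me^{-u}\,du$ is log-convex in $m$, so $\Lambda_C\Lambda_{C-2}/\Lambda_{C-1}^2\ge1-1/C$. Hence Condition $\mathrm A_0$ fails for $q\le4C-3$, and the model with $C_V=1$ then has no transition.

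The second theorem, proved in Section 5, shows that without controls the set $\mathcal N$ can have arbitrarily many components.

**THEOREM 1.2.** *For every sufficiently large $C$ there is a $q$ with the following property. For all sufficiently large $\lambda$, the uncontrolled network has arrival rates*
$$\nu_1<\nu_1'<\nu_2<\nu_2'<\dots<\nu_N<\nu_N',\qquad N\ge\frac{C}{21\log C},$$
*such that the Gibbs measure is unique at each $\nu_i$ and is not unique at each $\nu_i'$.*

The third theorem, proved in Section 3, covers all controls.

**THEOREM 1.3.** *Fix any $q$, $\lambda$, $C$, $C_V$ and $C_E$.*

1. *The Gibbs measure is unique for all small $\nu$.*
2. *If $2C_V>C$, then $\mathcal N$ contains all large $\nu$.*
3. *If $2C_V\le C$, then $\mathcal N$ is bounded, so any phase transition is nonmonotone. In this case $\mathcal N$ is nonempty whenever Condition $\mathrm A_k$ holds for some $0\le k<C_V$. In particular, it is nonempty for all large $q$ if $2C_V+C_E>C$. It is empty if $2C_V+C_E\le C$.*

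By Theorems 1.1 and 1.3, the uncontrolled network of any capacity $C\ge2$ can pass from uniqueness to multiplicity, back to uniqueness, and again to multiplicity.

The uncontrolled model was introduced by Ramanan, Sengupta, Ziedins and Mitra [7]. The closest rigorous work on the multidimensional recursion is that of Galvin, Martinelli, Ramanan and Tetali [3]. They considered node weights $\nu^i$ without unicast calls, found first-order transitions, and located the transition region for large $q$. Nonmonotonicity for the hard core model on modified trees is due to Brightwell, Häggström and Winkler [1]; see [2] for recent work on biregular trees. We know of no earlier proof of nonmonotonicity for the present network with $C_V\ge2$.

Several of our tools come from this literature. The order structure in Section 2 is that of Zachary's repulsive specifications [9]. Comparison with one-dimensional maps, which we use in Section 4.2, appears in [3]. Lammers and Toninelli [5] propagate strong log-concavity through a tree recursion, as we do in Section 5.

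1.3. *Outline of the paper.* Section 2 sets up the recursion and its limit as $\lambda\to\infty$. Section 3 gives a criterion for multiplicity and proves Theorem 1.3. Sections 4 and 5 prove Theorems 1.1 and 1.2, respectively. Section 6 lists the questions that remain open.

**2. The tree recursion.** Section 2.1 reduces uniqueness to the absence of two-cycles. Section 2.2 introduces the limiting map with which we do most of our calculations.

2.1. *Order and stability.* Write $V=C_V$. Let $\theta>0$, and let $a$ be any positive log-concave sequence on $\{0,\dots,C\}$, extended by zero. For a probability vector $p$ on $\{0,\dots,V\}$ with $p_0>0$, define the probability vector $Tp$ by
$$A_p(k)\doteq\sum_ja(k+j)p_j,\qquad (Tp)_k\propto\frac{\theta^k}{k!}A_p(k)^q.\tag{2.1}$$
The network corresponds to $\theta=\nu$ and the sequence (1.1). That sequence is log-concave because $\Lambda_m$ is increasing and strictly log-concave [6, Lemma 4.1]. In the variables $p_k/p_0$, the map $T$ is the random field map of [6], and we use the following result. Here $\delta_j$ denotes the point mass at $j$.

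**THEOREM 2.1** ([6, Theorem 1.1]). *The network has a unique Gibbs measure if and only if $T^n\delta_0$ converges.*

On strictly positive laws we use the coordinates $z_k(p)\doteq\log(p_{k+1}/p_k)$, $0\le k<V$. We write $r\preceq p$ if $z(r)\le z(p)$ coordinatewise.

Let $p^{(k)}$ be the law proportional to $a(k+j)p_j$, and let $E_k$, $\operatorname{Var}_k$ and $\operatorname{Cov}_k$ refer to a variable $J$ with this law. The ratio $\alpha(i)\doteq a(i+1)/a(i)$ is nonincreasing, and
$$z_k(Tp)=\log\frac{\theta}{k+1}+q\log E_k\alpha(k+J).\tag{2.2}$$
The Jacobian of $T$ in these coordinates is therefore $-M(p)$, where
$$M_{kl}(p)\doteq-\,q\,\frac{\operatorname{Cov}_k(\alpha(k+J),\mathbf 1_{\{J>l\}})}{E_k\alpha(k+J)}\ge0.\tag{2.3}$$
Writing the covariance as a sum over pairs shows that the set of zero entries of $M(p)$ does not depend on $p$.

Given positive laws $r$ and $p$, let $p[\tau]$ be the law proportional to $r_j^{1-\tau}p_j^\tau$, and put $\bar M(r,p)\doteq\int_0^1M(p[\tau])\,d\tau$. Then
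$$z(Tr)-z(Tp)=\bar M(r,p)\,(z(p)-z(r)),\tag{2.4}$$
so $T$ reverses the order.

Let $\mathcal P$ be the set of positive laws $p$ for which $k!\,p_k$ is log-concave. It is preserved by the interpolation $p[\tau]$. A *cycle* is a pair $r\preceq p$ in $\mathcal P$ with $Tr=p$ and $Tp=r$. It is *trivial* if $r=p$. We write $\operatorname{spr}$ for the spectral radius, and
$$\mathcal B\doteq\{p:T^2\delta_0\preceq p\preceq T\delta_0\}.$$

**LEMMA 2.2.** *The map $T$ preserves $\mathcal P$, and all cycles lie in the compact set $\mathcal B$. The even and odd iterates of $\delta_0$ converge to the members $r$ and $p$ of a cycle. Moreover:*

1. *If $r\ne p$, then $\operatorname{spr}\bar M(r,p)\ge1$.*
2. *If $r=p$, then every orbit of positive laws converges to $p$, and $\operatorname{spr}M(p)\le1$.*

PROOF. If $p$ is log-concave, so is $A_p$, since it is a convolution of log-concave sequences. Hence $T\mathcal P\subset\mathcal P$, and also $T\delta_0\in\mathcal P$.

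Since $\delta_0$ is the limit as all coordinates $z_k$ tend to $-\infty$, we have $Tp'\preceq T\delta_0$ for every positive law $p'$. Thus $T^2p'\in\mathcal B$, and $T^np'$ lies between $T^{n-1}\delta_0$ and $T^n\delta_0$ for $n\ge2$. It follows that the even iterates of $\delta_0$ increase, the odd iterates decrease, and their limits form a cycle. If the limits agree, every orbit converges to them. Property 1 follows from (2.4), which gives an eigenvector with eigenvalue 1.

Suppose that $r=p$ and $\varrho\doteq\operatorname{spr}M(p)>1$. Let $u\ge0$ be a nonzero left eigenvector for $\varrho$. Start an orbit at $z(p)+(1,\dots,1)$, and let $\Delta_n$ be the vector of absolute differences between its $n$th point and $z(p)$. By (2.4), $\Delta_{n+1}=\bar M_n\Delta_n$, where $\bar M_n\to M(p)$. These matrices have the same zero entries, so $\bar M_n\ge c_nM(p)$ with $c_n>0$ and $c_n\to1$. Hence $u\Delta_{n+1}\ge c_n\varrho\,u\Delta_n$ and $u\Delta_0>0$, which contradicts $\Delta_n\to0$. $\square$

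To a cycle we attach the *link law* proportional to $p_i\,a(i+j)\,r_j$. Its marginals are denoted by $P$ and $R$.

2.2. *Heavy unicast traffic.* Let $C_E=C$, and let $T_\infty$ be the map (2.1) with $a(i)=1/(C-i)!$.

**LEMMA 2.3.** *Fix $\theta$, and consider the network with $\nu=\theta\lambda^{q+1}$.*

1. *Suppose that every cycle of $T_\infty$ is trivial and has $\operatorname{spr}M<1$. Then the Gibbs measure is unique for all large $\lambda$. As $\lambda\to\infty$, every limit point of the link law is the link law of a cycle of $T_\infty$.*
2. *Suppose that every trivial cycle of $T_\infty$ has $\operatorname{spr}M>1$. Then there are multiple Gibbs measures for all large $\lambda$.*

PROOF. Replace $p_j$ by $\lambda^{-j}p_j$, normalized. This turns the network map into (2.1) with parameter $\theta$ and the sequence $\lambda^{i-C}\Lambda_{C-i}$, which tends to $1/(C-i)!$. The substitution preserves $\mathcal P$, the order, the matrices $M$ and the link laws.

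The rescaled maps converge to $T_\infty$, with their derivatives, on compact sets, and the sets $\mathcal B$ converge as well. So along any sequence $\lambda\to\infty$, a subsequence of the cycles in Lemma 2.2 converges to a cycle of $T_\infty$. Both assertions now follow from Theorem 2.1, Lemma 2.2 and the continuity of the spectral radius. $\square$

For the map $T_\infty$, let $m_k\doteq E_kJ$, and let $(y)_k$ denote a falling factorial. For $0\le k\le C$, define
$$g_k(j)\doteq\frac{(C-j)_k}{(C)_k},\qquad G_k\doteq E_0\,g_k(J),\qquad D_k\doteq C-k-m_k.$$
Then $A_p(k)\propto(C)_kG_k$ and $\alpha(i)=C-i$. For $k<C$ this gives
$$\frac{A_p(k+1)}{A_p(k)}=D_k=(C-k)\frac{G_{k+1}}{G_k},\qquad M_{kl}=\frac{q\operatorname{Cov}_k(J,\mathbf 1_{\{J>l\}})}{D_k}.\tag{2.5}$$

**LEMMA 2.4.** *If $p\in\mathcal P$, then $(G_k)$ is log-concave. In particular, $G_{k+1}\le G_1G_k$ and $G_k\le G_1^k$.*

PROOF. This is a case of Walkup's theorem on binomial convolutions [8], and we include the short argument. We have $G_k\propto S_{C-k}$, where $S_n=\sum_j\binom nj\,j!\,p_j$. The sequence $y_j=\sum_i\binom ni(i+j)!\,p_{i+j}$ is log-concave, again by convolution. Since $S_n=y_0$, $S_{n+1}=y_0+y_1$ and $S_{n+2}=y_0+2y_1+y_2$, we get $S_{n+1}^2-S_nS_{n+2}=y_1^2-y_0y_2\ge0$. $\square$

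**3. General controls.** We first show that Condition $\mathrm A_k$ makes a fixed point unstable when $k$ is an exact median of its marginal.

**LEMMA 3.1.** *Suppose that Condition $\mathrm A_k$ holds, that $\nu_0\notin\mathcal N$, and that $P(\{0,\dots,k\})<1/2$ at $\nu_0$. Then $\mathcal N\cap(0,\nu_0)\ne\varnothing$.*

PROOF. Suppose not. By Lemma 2.2, the fixed point $p$ is then unique for each $\nu\le\nu_0$, and by compactness it is continuous in $\nu$. It tends to $\delta_0$ as $\nu\to0$. We may therefore choose $\nu<\nu_0$ at which $P(\{0,\dots,k\})=1/2$.

Let $(I,J)$ have the link law, and put $\rho\doteq a(2k)a(2k+2)/a(2k+1)^2$. For $i,j\le k<i',j'$,
$$a(i+j)\,a(i'+j')\le\rho\,a(i+j')\,a(i'+j).$$
This is trivial if $a(i'+j')=0$. Otherwise the logarithm of the cross ratio is a sum of nonpositive second differences of $\log a$, one of which is $\log\rho$.

Multiply by $p_ip_jp_{i'}p_{j'}$ and sum. By symmetry and the choice of $\nu$, the events $\{I,J\le k\}$ and $\{I,J>k\}$ have the same probability, so
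$$\mathbb P(I\le k,J\le k)\le\sqrt\rho\;\mathbb P(I\le k,J>k).$$
The correlation of $\mathbf 1_{\{I\le k\}}$ and $\mathbf 1_{\{J\le k\}}$ is thus at most $(\sqrt\rho-1)/(\sqrt\rho+1)$. By Condition $\mathrm A_k$, this is less than $-1/q$.

The operator $f\mapsto E[f(J)\mid I=\cdot\,]$ is self-adjoint on $L^2(P)$, so it has an eigenvalue less than $-1/q$ on functions of mean zero. By (2.1), $q$ times this operator is the derivative of $T$, acting on perturbations of $\log p$ modulo constants. Hence $\operatorname{spr}M(p)>1$, contrary to Lemma 2.2. $\square$

PROOF OF THEOREM 1.3. As $\nu\to0$, the laws in $\mathcal B$ tend uniformly to $\delta_0$. By (2.3), $M\to0$ uniformly on $\mathcal B$, and Lemma 2.2 gives the first assertion.

Suppose that $2V>C$, and put $U\doteq C-V<V$. Note that $1\le a(i)\le a(0)$ for $i\le C$. Let $r$ satisfy $r_0>0$ and $r(\{0,\dots,U\})\ge1/2$, and let $p=Tr$. Then $1/2\le A_r(k)\le a(0)$ for all $k\le V$. Therefore $p_k=O(\nu^{k-V})$ as $\nu\to\infty$, uniformly in $r$. For large $\nu$ we obtain $A_p(U)\ge1/2$, while $A_p(U+d)=O(\nu^{-d})$ for $1\le d\le V-U$. Thus
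$$(Tp)_{U+d}=O(\nu^{d(1-q)})=O(1/\nu).$$
By induction, the even iterates of $\delta_0$ give mass at least $1/2$ to $\{0,\dots,U\}$, and the odd iterates give mass $1-O(1/\nu)$ to $V$. Theorem 2.1 yields the second assertion.

Now suppose that $2V\le C$. Then $E_k\alpha(k+J)\ge\alpha(2V-1)>0$ for $k<V$. By (2.2), the laws in $\mathcal B$ tend uniformly to $\delta_V$ as $\nu\to\infty$. Again $M\to0$, so $\mathcal N$ is bounded. Also $P\to\delta_V$, so Lemma 3.1 applies to any $k<V$ for which Condition $\mathrm A_k$ holds.

If $2V+C_E>C$, then $a(2V-2)a(2V)<a(2V-1)^2$, and Condition $\mathrm A_{V-1}$ holds for large $q$. If $2V+C_E\le C$, then $a$ is constant on $\{0,\dots,2V\}$ and $M=0$. $\square$

**4. Analysis for the case $q=4C-2$.** Throughout this section $C_E=C$, $q=4C-2$ and $T=T_\infty$, with
$$\theta=12\,(C(C-1))^{-(q+1)/2}.$$
We choose coordinates in which all estimates are uniform in $C$. We then confine the cycles to a bounded range and prove contraction on that range.

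4.1. *Comparison with a one-dimensional map.* Put
$$\varepsilon\doteq\frac1C,\qquad\eta\doteq\sqrt{1-\varepsilon},\qquad\sigma\doteq\frac{2\eta}{1+\eta^2},\qquad\gamma\doteq\frac{\eta^{2q}}2.$$
With $y=1/(2C-1)\le1/3$, we have $\sigma=\sqrt{1-y^2}\ge e^{-y^2}$ and $\log\eta^{-q}=(2/y)\operatorname{artanh}y$. The last expression increases with $y$ and is at least $2+2y^2/3$. Hence
$$0.94<\sigma<1,\qquad q\varepsilon=\frac{4\eta}\sigma,\qquad\eta^{-q}\le8,\qquad\eta^{2q}\le\sigma e^{-4},\qquad\frac{4\gamma}\sigma\le2e^{-4}.\tag{4.1}$$

For a positive law $p$, let $w_k\doteq p^{(0)}_k/p^{(0)}_0$, with $w_k=0$ for $k>V$. Define
$$t\doteq w_1,\qquad s\doteq\eta t,\qquad Z\doteq\sum_kw_k,\qquad N\doteq\sum_k(1-k\varepsilon)w_k,\qquad H\doteq(G_1/\eta)^q.$$
Then $G_1=1-\varepsilon m_0=N/Z$. Quantities attached to $Tp$ carry a prime. For $k\le V$, (2.1) reads
$$s'=12H,\qquad w_k'=c_k\,(t')^k\left(\frac{G_k}{G_1^k}\right)^q,\qquad c_k\doteq\frac1{k!}\prod_{i<k}(1-i\varepsilon)^{q+1}.\tag{4.2}$$
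By Lemma 2.4, (4.1) and the inequality $1-i\varepsilon\le\eta^{2i}$, every law in $T\mathcal P$ satisfies
$$w_2\le\gamma s^2,\qquad w_{k+1}\le\frac{se^{-4k}}{k+1}\,w_k\quad(k\ge1).\tag{4.3}$$
These inequalities are preserved by the interpolation $p[\tau]$.

Let $Z_1\doteq1+s/\eta$ and $N_1\doteq1+\eta s$ be the contributions of the states 0 and 1 to $Z$ and $N$. Note that $Z_1N_1\ge(1+s)^2$. If only these two states were present, $H$ would equal
$$h(s)\doteq\left(\frac{1+\eta s}{\eta+s}\right)^q.$$
Its logarithmic derivative satisfies
$$-\frac{d\log h}{d\log s}=\frac{q\varepsilon t}{Z_1N_1}=\frac4{\sigma(s+1/s)+2}\ge\frac{4s}{(1+s)^2}.\tag{4.4}$$
Integrating from $0$ and from $\infty$, where $h$ equals $\eta^{-q}$ and $\eta^q$, gives
$$\tfrac18e^{4/(1+s)}\le h(s)\le8e^{-4s/(1+s)}.\tag{4.5}$$

**LEMMA 4.1.** *We always have $H\le h(s)$. If (4.3) holds and $s\le96$, then $H\ge h(s)e^{-3s/80}$.*

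PROOF. Put $\hat m=t/(1+t)$, so that $N_1/Z_1=1-\varepsilon\hat m$. Then
$$m_0-\hat m=\frac1Z\sum_{k\ge2}(k-\hat m)w_k\ge0,$$
which proves the first claim. It also gives
$$\log\frac{h(s)}H\le\frac{q\varepsilon(m_0-\hat m)}{G_1}\le\frac{q\varepsilon}{N_1}\sum_{k\ge2}(k-\hat m)w_k.$$
For $k\ge2$ we have $k-\hat m\le(k-1)(2+t)/Z_1$, and (4.3) gives $w_{k+1}\le0.011\,w_k$. By (4.1), the right-hand side is therefore at most
$$\frac{2e^{-4}}{(1-0.011)^2}\cdot\frac{s^2(s+2)}{(1+s)^2}\le\frac{3s}{80}.\qquad\square$$

4.2. *Location of the cycles.* For a cycle $(r,p)$, write $s_-\doteq s(r)$ and $s_+\doteq s(p)$.

**LEMMA 4.2.** *Every cycle satisfies $1.7\le s_-\le s_+\le8.2$ and $s_-s_+\ge9$.*

PROOF. Define the decreasing functions
$$\psi(s)\doteq96\exp\left(-\frac{4s}{1+s}\right),\qquad\varphi(s)\doteq\frac32\exp\left(\frac4{1+s}-\frac{3s}{80}\right).$$
By (4.2), (4.5) and Lemma 4.1,
$$s_+\le\psi(s_-)\le96,\qquad s_-\ge\varphi(s_+),\qquad s_+\ge\varphi(s_-).$$
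In each column of the following table, direct evaluation shows that $\varphi(\bar s)\ge\underline s$ and that $\psi(\underline s)$ is at most the next value of $\bar s$.

| $\bar s$ | 96 | 82 | 74 | 68 | 62 | 56 | 50 | 44 | 37 |
|---|---|---|---|---|---|---|---|---|---|
| $\underline s$ | 0.042 | 0.072 | 0.098 | 0.124 | 0.156 | 0.196 | 0.248 | 0.314 | 0.415 |

| $\bar s$ | 30 | 24 | 19 | 15 | 12 | 10.1 | 8.9 | 8.2 |
|---|---|---|---|---|---|---|---|---|
| $\underline s$ | 0.55 | 0.71 | 0.89 | 1.09 | 1.3 | 1.47 | 1.6 | 1.7 |

By induction, $s_+\le\bar s$ and $s_-\ge\underline s$ in every column. This proves the first claim.

The second claim is immediate if $s_-\ge3$. Otherwise we use that $se^{4/(1+s)}$ is increasing, and hence at least $e^2$ for $s\ge1$. This gives $s_-s_+\ge s_-\varphi(s_-)\ge\frac32e^{2-9/80}>9$. $\square$

4.3. *Contraction.* Define
$$K(s)\doteq\frac4{0.94(s+1/s)+2}+0.051\,s.$$
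Differentiation shows that $K$ is decreasing on $[1.7,3]$ and convex on $[3,\infty)$. Evaluating it at $1.7$, $3$ and $8.2$, we obtain
$$K\le1.051\ \text{ on }[1.7,8.2],\qquad K\le0.933\ \text{ on }[3,8.2].\tag{4.6}$$

**LEMMA 4.3.** *Let $p\in\mathcal P$ satisfy (4.3), and suppose that $s$ and $s'$ lie in $[1.7,8.2]$. Perturb $p$ to the law proportional to $p_je^{\tau f(j)}$, where $f$ is nondecreasing and nonconstant. Let $s''$ denote the value of $s$ after two applications of $T$. Then, at $\tau=0$,*
$$\frac{ds'}{d\tau}<0\qquad\text{and}\qquad-\frac{d\log s''}{d\log s'}\le K(s').$$

PROOF. We have $dG_k/d\tau=\operatorname{Cov}_0(g_k(J),f(J))$. In particular $dG_1/d\tau<0$, which gives the first claim.

The number $g_k(j)$ is the probability that a uniformly chosen $k$-subset of a $C$-set misses $j$ given points. So $g_k(j)$ is nonincreasing in $j$, and $g_k(j)+k\varepsilon j$ is nondecreasing. Consequently,
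$$\ell_k\doteq\frac{d\log G_k}{d\log G_1}\quad\text{satisfies}\quad\ell_0=0,\quad\ell_1=1,\quad0\le\ell_k\le\frac{kG_1}{G_k}.\tag{4.7}$$
By (4.2), $d\log w_k'=\ell_k\,d\log s'$. Differentiating $s''=12\big((1-\varepsilon m_0')/\eta\big)^q$ gives
$$-\frac{d\log s''}{d\log s'}=\frac{q\varepsilon}{Z'N'}\sum_{j<k\le V}w_j'w_k'(k-j)(\ell_k-\ell_j).\tag{4.8}$$
We bound the terms according to the value of $k$, using $Z'\ge Z_1'$ and $N'\ge N_1'$.

*The term with $k=1$.* By (4.4), it is at most $4/(0.94(s'+1/s')+2)$.

*The terms with $k=2$.* Let $v\doteq G_2/G_1^2\in(0,1]$, so that $w_2'=\gamma(s')^2v^q$. Expanding $g_2$ gives
$$G_1^2-G_2=\varepsilon^2\left(m_0^2-\eta^{-2}E_0[J(J-1)]\right).$$
By (4.3) and $s\le8.2$,
$$\frac{E_0[J(J-1)]}{\eta^2m_0}\le\frac1{\eta^2t}\sum_kk(k-1)w_k\le\frac{2.006\,\gamma s}\eta\le\frac s{38}.$$
Also $m_0\ge s/(1+s)\ge0.62$. The concave function $s/(1+s)-s/38$ exceeds $0.58$ at both ends of $[1.7,8.2]$. Therefore $1-v\ge0.58\,\varepsilon^2m_0/G_1^2$.

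Put $\zeta\doteq1/G_1-1=\varepsilon m_0/G_1$ and $u\doteq(q-1)(1-v)$. Since $\varepsilon\le1/2$,
$$u\ge0.58\,\frac{4-3\varepsilon}{1-0.62\,\varepsilon}\,\zeta\ge2\zeta\ge1.24\,\varepsilon\ge\frac2{q-1}.$$
Now $v^{q-1}\le e^{-u}$, and (4.7) gives $\ell_2\le2(1+\zeta)/v$. It follows that
$$v^q\ell_2\le2e^{-u}(1+u)\le2,$$
$$v^q(\ell_2-1)\le e^{-u}\left(1+u+\frac u{q-1}\right)\le e^{-u}\left(1+u+\frac{u^2}2\right)\le1.$$
The two terms with $k=2$ thus contribute at most
$$\frac{q\varepsilon\gamma(s')^2(4+t')}{Z_1'N_1'}\le2e^{-4}\,\frac{(s')^2(s'+4)}{(1+s')^2}\le\frac83e^{-4}s'\le0.049\,s'.$$

*The terms with $k\ge3$.* Here $G_1=\eta(s'/12)^{1/q}\ge2^{-1/2}(1.7/12)^{1/6}>1/2$. By (4.1), (4.2), (4.7) and Lemma 2.4,
$$w_k'\ell_k\le k\,c_k(t')^kG_1^{1-k}\le\frac k{k!}\,2^{k-1}(s')^ke^{-2k(k-1)}.$$
Moreover, $\sum_{j<k}(k-j)w_j'\le kZ'$ and $q\varepsilon/N_1'\le4.3/s'$. Since $s'\le8.2$, these terms contribute at most
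$$4.3\sum_{k\ge3}\frac{k^2}{k!}(2s')^{k-1}e^{-2k(k-1)}\le0.002\,s'.$$
Adding the three bounds proves the lemma. $\square$

PROOF OF THEOREM 1.1. Suppose that $(r,p)$ is a nontrivial cycle of $T_\infty$. Along the path $p[\tau]$, the value of $s'$ decreases from $s_+$ to $s_-$, while $s''$ goes from $s_-$ to $s_+$. By Lemma 4.2, we may apply Lemma 4.3 at each point of the path, with $f=\log(p/r)$. Thus $s_-<s_+$ and
$$\log\frac{s_+}{s_-}\le\int_{s_-}^{s_+}K(s)\,\frac{ds}s.$$
Since $\sqrt{s_-s_+}\ge3$, at least half of the interval, on the logarithmic scale, lies in $[3,8.2]$. By (4.6), the integral is at most $0.992\log(s_+/s_-)$, a contradiction.

So every cycle is trivial, and has $3\le s\le8.2$. Let $\Delta\ge0$ be an eigenvector of $M(p)$ for the eigenvalue $\operatorname{spr}M(p)$. Applying Lemma 4.3 with $f(j)=\sum_{l<j}\Delta_l$ gives $\operatorname{spr}M(p)\le0.933$. By Lemma 2.3, the Gibbs measure is unique at $\nu_*=\theta\lambda^{q+1}$ for all large $\lambda$.

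The link marginal of a trivial cycle of $T_\infty$ satisfies
$$P_1/P_0=tG_1=s(s/12)^{1/q}>2.$$
Hence, by Lemma 2.3, the network has $P_0<1/2$ at $\nu_*$ for large $\lambda$. Finally, as $\lambda\to\infty$,
$$\frac{a(0)a(2)}{a(1)^2}\longrightarrow\frac{C-1}C<\left(\frac{4C-3}{4C-1}\right)^2,$$
so Condition $\mathrm A_0$ holds for large $\lambda$. Lemma 3.1 now gives multiple Gibbs measures at some $\nu<\nu_*$. $\square$

**5. Repeated phase transitions.** In this section $C_V=C_E=C$, $T=T_\infty$ and $C\to\infty$. All implicit constants are absolute. Set
$$L\doteq\log C,\qquad n\doteq\frac CL,\qquad q\doteq\left\lfloor\frac{2\pi^2(C-2n)}{\log(4\pi^2n)}\right\rfloor,\qquad\beta\doteq\frac qC\sim\frac{2\pi^2}L.$$
For $x\in[n,1.05n]$, define
$$b\doteq\frac q{C-2x},\qquad F(y)\doteq\log y-(q+1)\log(C-2y),\qquad\theta=\theta_x\doteq e^{F(x)-b/2}.$$
Differentiation shows that $\theta_x$ is increasing in $x$. Since $q\sim2\pi^2n$,
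$$\omega\doteq8\pi^2x\,e^{-2\pi^2/b}=\frac{2x}n\,e^{2(x/n-1)}+o(1)\in[1.9,2.4].\tag{5.1}$$
We will obtain uniqueness when $x$ is an integer, and multiplicity when $x-1/2$ is an integer.

5.1. *Approximation by discrete Gaussian laws.* The *curvature* of a law $\mu$ at $j$ is $2\log\mu_j-\log\mu_{j-1}-\log\mu_{j+1}$. Call $\mu$ *regular* if its support is an interval in $\{0,\dots,C\}$ and its curvature is at least $\beta$ at all interior points.

Let $J$ have a regular law with mode $j_0$. Conditioned on either $J\ge j_0$ or $J\le j_0$, the distance $|J-j_0|$ is dominated in likelihood ratio order by the law proportional to $e^{-\beta d(d-1)/2}$, $d\ge0$. Hence, for $1\le k\le4$,
$$E|J-j_0|^k=O(L^{k/2}),\qquad Ee^{4\beta|J-j_0|}=1+O(L^{-1/2}),\qquad\mathbb P(|J-j_0|>2L)\le C^{-30}.\tag{5.2}$$

For $p\in\mathcal P$, the curvature of $Tp$ at $j$ is
$$\log(1+1/j)+q\log(D_{j-1}/D_j).\tag{5.3}$$
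By (2.5) and Lemma 2.4, $D_j/D_{j-1}\le1-1/C$, so $Tp$ is regular. For a cycle, it follows that $P$, $R$ and all the laws $p[\tau]^{(k)}$ are regular.

**LEMMA 5.1.** *Let $\mu$ be regular, with mode $j_0$ and mean $m$. Suppose that its curvature is $b'+O(1/C)$ for $|j-j_0|\le3L$, where $b'=b+O(1/n)$. Then*
$$\log\frac{\mu_{j+1}}{\mu_j}=-b'\left(j+\tfrac12-m\right)+O(1/n)\qquad(|j-j_0|\le2L),\tag{5.4}$$
$$\operatorname{Var}\mu=\frac1{b'}-\frac{\omega\cos2\pi m}{b^2x}+O(L^2/C).\tag{5.5}$$

PROOF. Define $y$ by $\log(\mu_{j_0+1}/\mu_{j_0})=-b'(j_0+\frac12-y)$. Since $j_0$ is a mode, $y=j_0+O(1)$. Summing the curvatures once and twice gives, for $|j-j_0|\le2L$,
$$\log\frac{\mu_{j+1}}{\mu_j}=-b'\left(j+\tfrac12-y\right)+O(L/C),\qquad\mu_j\propto e^{-b'(j-y)^2/2}\left(1+O\!\left(\frac{(j-j_0)^2}C\right)\right).$$
Compare $\mu$ with the law on $\mathbb Z$ proportional to $e^{-b'(j-y)^2/2}$, which has similar moment and tail bounds to (5.2). Their means differ by $O(L^{3/2}/C)$ and their variances by $O(L^2/C)$.

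By Poisson summation, the normalizing sum of this Gaussian law is a constant multiple of
$$\Theta(y)=1+2\sum_{k\ge1}e^{-2\pi^2k^2/b'}\cos2\pi ky.$$
Its mean is $y+(\log\Theta)'(y)/b'$, and its variance is $1/b'+(\log\Theta)''(y)/(b')^2$. By (5.1),
$$e^{-2\pi^2/b'}=\frac{\omega}{8\pi^2x}\left(1+O(L^2/n)\right).$$
Thus $m=y+O(L/n)$, and both formulas follow. $\square$

5.2. *Location of the cycles.* Let $(r,p)$ be a cycle, possibly trivial. Let $(I,J)$ have its link law, and let $m_P$ and $m_R$ be the means of $I$ and $J$.

**LEMMA 5.2.** *We have $m_P-m_R=O(1)$ and $m_P+m_R=2x+o(1)$. Moreover, for $k\le C/2$,*
$$m_k(r)=m_R+O\!\left(\frac{L(|k-x|+L)}C\right),\qquad m_k(p)=m_P+O\!\left(\frac{L(|k-x|+L)}C\right).\tag{5.6}$$

PROOF. Let $m_k$, $D_k$ and $\operatorname{Var}_k$ refer to $r$. Each statement below has a counterpart with $r$ and $p$ exchanged. Given $I=k$, the variable $J$ has law $r^{(k)}$, so $ED_I=C-m_P-m_R$. Also
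$$\frac{P_{k+1}}{P_k}=\frac{\theta D_k^{q+1}}{k+1}.\tag{5.7}$$
The law $r^{(k+1)}$ is $r^{(k)}$ reweighted by $C-k-J$. Therefore
$$m_k-m_{k+1}=\frac{\operatorname{Var}_kJ}{D_k},\qquad0\le D_k-D_{k+1}\le1,\tag{5.8}$$
where the lower bound uses Lemma 2.4.

*A first estimate.* For $k\ge2x$, the ratio (5.7) is at most $x/(k+1)<1$. So the mode of $P$ is at most $2x+1$, and (5.2) gives $m_P,m_R=O(n)$. In particular, $ED_I\ge C/2$.

Summing (5.7) gives $m_P=\theta ED_I^{q+1}$. By Jensen's inequality, (5.8) and (5.2),
$$1\le E\left(\frac{D_I}{ED_I}\right)^{q+1}\le Ee^{4\beta|D_I-ED_I|}=1+O(L^{-1/2}).$$
Put $y=(m_P+m_R)/2$. Then both $\log m_P$ and $\log m_R$ equal
$$\log\theta+(q+1)\log(C-2y)+O(L^{-1/2}).$$
Hence $m_P/m_R\to1$ and $F(y)=F(x)+O(L^{-1/2})$. Since $F'\ge2\beta$, we obtain $y=x+O(L^{1/2})$.

Next, $D_0\ge ED_I$ gives $m_k\le m_0\le m_P+m_R=O(n)$. So $D_k\ge C/4$ for $k\le C/2$. On that range, (5.8) and (5.2) give $m_k-m_{k+1}=O(L/C)$. Since $m_R=Em_I$, another use of (5.2) yields
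$$m_k=m_R+O\!\left(\frac{L(|k-m_P|+L)}C\right)\qquad(k\le C/2).\tag{5.9}$$

*A refined estimate.* For $k=m_P+O(L)$ we now have $D_k=C-2x+O(L)$ and $D_{k-1}-D_k=1+O(L/C)$. By (5.7), the curvature of $P$ at such points is $b+1/m_P+O(1/C)$, so Lemma 5.1 applies to $P$.

Take $k=\lfloor m_P\rfloor$. By (5.7) and (5.9),
$$\log\frac{P_{k+1}}{P_k}=\log\theta+(q+1)\log(C-2y)-b(k-m_P)-\log m_P+O(1/n).$$
Comparison with (5.4) gives
$$\log m_P=\log\theta+(q+1)\log(C-2y)+b/2+O(1/n).$$
The same formula holds for $\log m_R$. Thus $m_P-m_R=O(1)$ and $F(y)=F(x)+O(1/n)$, whence $y=x+O(L/n)$. Now (5.6) follows from (5.9). $\square$

5.3. *Stability of the cycles.* For $k\le C/2$, the mean $m_k(p[\tau])$ lies between $m_k(r)$ and $m_k(p)$, because $r\preceq p$. By (5.6), it equals $x+O(L)$. We can therefore fix an absolute constant $B$ such that the modes of all these laws $p[\tau]^{(k)}$ lie within $(B-3)L$ of $x$. Put
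$$W\doteq\{k:|k-x|\le BL\},\qquad\bar M\doteq\bar M(r,p).$$

**LEMMA 5.3.** *Let $d=m_P-m_R$, and interpret $\sin(\pi d)/(\pi d)$ as 1 when $d=0$. Uniformly for $k\in W$,*
$$\sum_l\bar M_{kl}=1-\frac1{bx}\left(1+\omega\cos(2\pi x)\,\frac{\sin\pi d}{\pi d}+o(1)\right).\tag{5.10}$$
*Moreover, every row of $\bar M$ has sum at most $C^2$, and*
$$\sum_{l\notin W}\bar M_{kl}\le C^{-20}\quad(k\le C/2),\qquad\bar M_{kl}=0\quad(k,l>C/2).\tag{5.11}$$

PROOF. By (2.5), the $k$th row of $M$ has sum $q\operatorname{Var}_k(J)/D_k$. This is at most $qC\le C^2$, because $C-k-J$ takes values in $[0,C]$ and has mean $D_k$.

For the first part of (5.11), use (5.2), the bound $D_k\ge C/4$, and
$$\operatorname{Cov}_k(J,\mathbf 1_{\{J>l\}})\le C\min\{\mathbb P(J>l),\mathbb P(J\le l)\}.$$
The second part holds because $J\le C-k$.

Fix $k\in W$, and write $m(\tau)=m_k(p[\tau])$. By Lemma 5.2, $m(\tau)=x+O(1)$. By (5.3), (5.6) and (5.8), both $r$ and $p$ have curvature $b+1/x+O(1/C)$ at points $x+O(L)$. The factor $1/(C-k-j)!$ changes the curvature by $O(1/C)$. So Lemma 5.1 applies to $p[\tau]^{(k)}$ with $b'=b+1/x$.

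We also have $q/D_k=b+O(1/C)$ along the path. By (5.5), the $k$th row sum of $M(p[\tau])$ is therefore
$$1-\frac{1+\omega\cos2\pi m(\tau)}{bx}+O(L/C).\tag{5.12}$$
The error is $o(1/(bx))$, since $1/(bx)$ is of order $L^2/C$.

At $j=\lfloor x\rfloor$, the left-hand side of (5.4) is an affine function of $\tau$. Hence $m(\tau)$ is affine up to an error $O(L/n)$, and Lemma 5.2 gives
$$m(\tau)=x+\left(\tau-\tfrac12\right)d+o(1).$$
Integrating (5.12) over $\tau$ proves (5.10). $\square$

PROOF OF THEOREM 1.2. Suppose first that $x$ is an integer. We have $\sin(\pi d)/(\pi d)\ge-1/\pi$ for all $d$, and $\omega\le2.4$. By (5.10), the rows of $\bar M$ indexed by $W$ have sums at most $1-1/(6bx)\le1-1/C$.

We claim that $\operatorname{spr}\bar M<1$. Otherwise there is a nonzero $\Delta\ge0$ with $\Delta\le\bar M\Delta$. Let $d_1$, $d_2$ and $d_3$ be the maxima of $\Delta_k$ over $W$, over $k\le C/2$ and over all $k$, respectively. By Lemma 5.3,
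$$d_3\le C^2d_2,\qquad d_2\le C^2d_1+C^{-20}d_3,\qquad d_1\le(1-1/C)d_1+C^{-20}d_3.$$
The first two inequalities give $d_3\le2C^4d_1$. The third then forces $d_1=0$, so $\Delta=0$, which proves the claim.

By (2.4), every cycle is therefore trivial and has $\operatorname{spr}M<1$. Lemma 2.3 gives uniqueness at $\nu=\theta_x\lambda^{q+1}$ for all large $\lambda$.

Now suppose that $x-1/2$ is an integer, and consider any trivial cycle. Then $d=0$ and $\cos2\pi x=-1$. By (5.1), (5.10) and (5.11), every row of the submatrix $(M_{kl})_{k,l\in W}$ has sum at least
$$1+\frac{0.8}{bx}-C^{-20}>1.$$
Hence $\operatorname{spr}M>1$, and Lemma 2.3 gives multiple Gibbs measures at $\nu=\theta_x\lambda^{q+1}$ for all large $\lambda$.

For large $C$, the interval $[n,1.05n]$ contains at least $n/21$ pairs $x$, $x+1/2$ with $x$ an integer. There are only finitely many such pairs, so one lower bound on $\lambda$ serves for all of them. Since $\theta_x$ is increasing, the theorem follows. $\square$

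**6. Concluding remarks.** Nonmonotonicity does not depend on an admission control: it occurs at every capacity $C\ge2$, and it can recur many times. Formula (5.12) identifies the mechanism. The factorials in the multicast weights contribute a stabilizing term. The discreteness of the call numbers contributes a periodic term, which is stabilizing when the mean occupancy is near an integer and destabilizing when it is near a half-integer.

Several questions remain. Unlike [6] for $C_V=1$, we do not obtain a formula for the phase transition surface, and our lower bounds on $\lambda$ are not explicit. We do not know whether $C/\log C$ is the largest possible order of the number of transitions. Finally, when $C_E<C$ and $2C_V>C$, Theorem 1.3 describes the behavior for small and large $\nu$ but does not decide whether the transition can be nonmonotone.
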